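\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sieve}{\texttt{Sieve}}
\newcommand{\Tree}{\texttt{Tree}}

\title{A Short Proof of the Tradeoff for\\ Sorting and Selection with Imprecise Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An imprecise comparator answers correctly when two values differ by more than $\delta$, and arbitrarily otherwise. Ajtai, Feldman, Hassidim and Nelson proved that a deterministic algorithm can sort $n$ elements to within $k\delta$ using $O(4^k n^{1+1/2^{k-1}})$ such comparisons, and that $\Omega(n^{1+1/2^{k-1}})$ are needed. They gave similar bounds for selection and max-finding.

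We give a short, self-contained proof of this tradeoff, with smaller constants for sorting and selection. One elimination procedure serves all three problems. The cost of sorting is bounded by counting pivots, and the lower bounds follow from one inequality on the growth of balls in the comparison graph. An appendix removes a factor of $2^k$ from the bounds for sorting and selection. In particular, error $\log\log n$ can be achieved with $O(n\log n)$ comparisons.
\end{abstract}

\section{Introduction}

Suppose that $n$ elements have hidden real values, and that we can learn about them only by asking a comparator which of two elements is larger. The comparator is truthful when the two values differ by more than some $\delta>0$. Otherwise it may answer as it likes. An ordering has \emph{error $k$} if no element exceeds a later one by more than $k\delta$. Likewise, a proposed maximum has error $k$ if no element exceeds it by more than $k\delta$. How many comparisons does a deterministic algorithm need in order to guarantee error $k$?

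The difficulty is that errors add up along a chain of comparisons. To be sure that $y$ exceeds $x$ by at most $k\delta$, an algorithm must have seen a chain of at most $k$ victories leading from $x$ to $y$. Comparing all pairs gives error $2$, and nothing smaller can be guaranteed. Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN} introduced this model and showed that error $2$ needs only $4n^{3/2}$ comparisons. Their main result is a tradeoff for general $k$: each further unit of error takes a square root of the number of comparisons per element that sorting requires. The purpose of this paper is to prove that result more simply.

\subsection{Our results}

We prove the tradeoff in the following form. A selection algorithm here returns the selected element together with a partition of the others around it (see Section~\ref{sec:notation}).

\begin{theorem}\label{thm:main}
The following bounds hold for the number of comparisons made by deterministic algorithms. All implied constants are absolute.
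\begin{enumerate}
\item With error $2$, max-finding takes at most $2n^{3/2}$ comparisons, and sorting and selection take at most $3n^{3/2}$.
\item With error $k$, where $2\le k\le\log\log n$, max-finding takes $O(n^{1+1/(3\cdot 2^{k-2}-1)})$ comparisons, selection takes at most $12\cdot 2^k n^{1+1/2^{k-1}}$, and sorting takes at most $6\cdot 4^k n^{1+1/2^{k-1}}$.
\item With error $k\ge 2$, max-finding needs $\Omega(n^{1+1/(2^k-1)})$ comparisons and sorting needs $\Omega(n^{1+1/2^{k-1}})$. Selection of order $i\ge 2$ needs
\[
\Omega\bigl(i\cdot\max\{i^{1/(2^k-1)},\,(n-i+1)^{1/2^{k-1}}\}\bigr).
\]
\end{enumerate}
\end{theorem}

In place of the constants $3$, $12$ and $6$, the bounds of~\cite{AFHN} have $4$, $12.5$ and $7$, the last two with additive terms. The whole proof is in Sections~\ref{sec:notation}--\ref{sec:lb}. It is simpler than the original in three ways.

First, a single procedure does the work for general $k$. It eliminates elements in rounds and squares its parameter after each round, and one inequality bounds its cost (Lemma~\ref{lem:cascade}). This replaces the two separate recursions of~\cite{AFHN} for maxima and for pivots. The logarithmic-size dominating sets and the covering subroutine used there are no longer needed, nor is a separate treatment of small inputs.

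Second, we solve no recurrence for the cost of sorting or selection, where~\cite{AFHN} solves three. We fix one parameter for the whole computation and count pivots: if each pivot has $w-1$ elements of its own beside it, then there are at most $n/w$ pivots.

Third, the original lower bound assigns predecessors between breadth-first layers, applies the quadratic mean inequality, sums the layers by cases, and optimizes over the first layer. We use only the fact that after $m$ comparisons at most $m/t$ elements have $t$ wins.

The two appendices are not used in the proof. Appendix~\ref{app:sharp} improves the upper bounds to $O(n^{1+1/2^{k-1}})$ for selection and $O(2^k n^{1+1/2^{k-1}})$ for sorting. Appendix~\ref{app:select} concerns the form of the lower bound for selection. The arXiv version of~\cite{AFHN} states that bound with $n$ in place of $n-i+1$, and without requiring that the partition be returned. Both changes are forced. For $i=n$ and $k=3$, the stated bound $\Omega(n^{5/4})$ contradicts the $O(n^{6/5})$ bound for max-finding. And we show that, without the partition, even a median can be found with error $3$ in $O(n^{6/5})$ comparisons.

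\subsection{Related Work}

The closest work is~\cite{AFHN} itself, and we know of no other proof of the full tradeoff. We keep several of its ideas: reducing the input repeatedly at the price of one unit of error each time, building a pivot from elements that have many wins and many losses, and repairing an unbalanced split by moving elements across the pivot. We also keep its adversary and its use of distances as values.

Landau~\cite{Landau} observed that an element with the most wins in a tournament is a \emph{king}, meaning that it reaches every other element in two steps. Shen, Sheng and Wu~\cite{SSW} obtained the asymptotic bounds for $k=2$ in this language, with the same adversary. Biswas, Jayapaul, Raman and Satti~\cite{BJRS} repeatedly remove a winner together with elements it has defeated, in order to find an element that reaches half of the others in two steps. This is the one-sided case of our sieve. Ismaili Alaoui, Lachish and Mande~\cite{ILM} recently replaced one half by any constant below one. Our algorithms for error $2$ insert elements one at a time; Weimann and Yuster~\cite{WY} maintain a king under insertions in $O(\sqrt n)$ amortized time.

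Squaring a parameter in each round goes back to Valiant~\cite{Valiant}, and selection by guaranteed pivots to Blum et al.~\cite{BFPRT}. Our count of pivots is the usual count of node splits in a B-tree~\cite{BM}. We do not treat randomized algorithms, for which see~\cite{AFHN,AFJOS,Trevisan}.

\section{Notation}\label{sec:notation}

We scale so that $\delta=1$, assume $n\ge2$, and take logarithms to base $2$. Element $x$ \emph{defeats} $y$ if the comparator reports that $x$ is larger. This answer is permitted exactly when $\val(x)\ge\val(y)-1$. If a pair comes up a second time, the first answer is reused.

We say that $x$ \emph{reaches $y$ in $k$ steps} if a chain of at most $k$ observed victories leads from $x$ to $y$. In particular, every element reaches itself. If $x$ reaches $y$ in $k$ steps, then $x$ is \emph{$k$-greater} than $y$, meaning that $\val(x)\ge\val(y)-k$.

\emph{Selection of order $i$ with error $k$} means returning an element $x$ and a partition $S_1,S_2$ of the other elements, with $|S_1|=i-1$, such that each element of $S_2\cup\{x\}$ is $k$-greater than each element of $S_1\cup\{x\}$. If such a partition exists, $x$ is of \emph{$k$-order $i$}.

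A \emph{round-robin} on a set compares all its pairs. We need three standard facts.

\begin{lemma}\label{lem:rr}
In a round-robin on $g\ge1$ elements:
\begin{enumerate}
\item[(a)] For every integer $a\ge1$, at most $2a-1$ elements have fewer than $a$ wins, and at most $2a-1$ have fewer than $a$ losses.
\item[(b)] Some element reaches, and is reached by, at least $(g+2)/4$ elements in one step.
\item[(c)] If $x$ has at least as many wins as $y$, then $x$ reaches $y$ in two steps.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Any $2a$ elements average $a-\frac12$ wins among themselves, so one of them has at least $a$ wins. Losses are symmetric.
(b) Let $a=\floor{(g+1)/4}$. Some element has at least $a$ wins and $a$ losses, by (a) if $a\ge1$. It also reaches itself, and $a+1\ge(g+2)/4$.
(c) Otherwise $y$ defeated $x$ and everyone whom $x$ defeated, so $y$ has more wins.
\end{proof}

\section{Max-Finding}\label{sec:max}

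Our basic procedure is the following. Step 2 is possible by Lemma~\ref{lem:rr}(a).

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\underline{Algorithm $\Sieve(X,a,b)$}, for integers $a\ge1$ and $b\ge0$.

\smallskip
Start with an empty set, the \emph{room}. For each $x\in X$ in turn:
\begin{enumerate}
\item Compare $x$ with everyone in the room, and add $x$ to the room.
\item If the room now has $2(a+b)$ elements, choose one of them, $p$, with at least $a$ wins and $b$ losses inside the room. Remove $p$, together with $a$ elements that lost to $p$ and $b$ elements that defeated $p$. The removed elements form a \emph{star} with \emph{leader} $p$.
\end{enumerate}
}}
\end{center}

The sieve makes fewer than $2(a+b)$ comparisons per element. It partitions $X$ into stars of size $a+b+1$ and a final room. The final room has fewer than $2(a+b)$ elements, and they have played a round-robin. A small variation gives error $2$.

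\begin{theorem}\label{thm:max2}
With at most $2n^{3/2}$ comparisons one can find an element that reaches all others in two steps.
\end{theorem}
\begin{proof}
Let $a=\floor{(\sqrt n+1)/2}$, so that $2a-1\le\sqrt n\le2(a+1)$. Run $\Sieve(X,a,0)$ on the input $X$ with two changes. A newcomer is first compared with all existing leaders, and is discarded if it loses to any. A new leader takes with it everyone in the room whom it has defeated.

Everyone in the room has then defeated all the leaders so far. Return an element with the most wins inside the final room, or the last leader if that room is empty. This element reaches every leader in one step, and hence everyone outside the room in two. It reaches everyone inside the room in two steps by Lemma~\ref{lem:rr}(c).

After $j$ arrivals there are at most $j/(a+1)$ leaders. So the cost is at most $n^2/(2(a+1))+(2a-1)n\le 2n^{3/2}$.
\end{proof}

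For larger errors we sieve the leaders again. Given a set $Y_0$ and an integer $d\ge1$, put $d_j=d^{2^j}$. Round $j=0,1,\dots$ of the \emph{one-sided cascade} runs $\Sieve(Y_j,2d_j,0)$. Round $j$ of the \emph{two-sided cascade} runs $\Sieve(Y_j,d_j,d_j)$. In both, $Y_{j+1}$ is the resulting set of leaders and $R_j$ is the final room. Thus
\begin{equation}\label{eq:round}
|Y_j|=(2d_j+1)|Y_{j+1}|+|R_j|,\qquad |R_j|<4d_j .
\end{equation}

\begin{lemma}\label{lem:cascade}
In either cascade, $d_j|Y_j|\le d|Y_0|/2^j$ for all $j$. All rounds together make at most $8d|Y_0|$ comparisons.
\end{lemma}
\begin{proof}
By~\eqref{eq:round}, $d_{j+1}|Y_{j+1}|\le d_j^2\,|Y_j|/(2d_j)=d_j|Y_j|/2$. Round $j$ costs at most $4d_j|Y_j|$.
\end{proof}

\begin{theorem}\label{thm:maxk}
For every $k\ge2$, a maximum can be found with error $k$ in $O(n^{1+1/(3\cdot2^{k-2}-1)})$ comparisons.
\end{theorem}
\begin{proof}
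Let $h=k-2$ and $d=\ceil{n^{1/(3\cdot2^h-1)}}$, so that $d_h^3\ge dn$. Run $h$ rounds of the one-sided cascade on the input, and apply Theorem~\ref{thm:max2} to $Z=Y_h\cup R_0\cup\dots\cup R_{h-1}$. Passing from an element to the leader of its star at most $h$ times brings us into $Z$. So the output reaches every element in $h+2=k$ steps.

Lemma~\ref{lem:cascade} gives $|Y_h|\le dn/d_h\le(dn)^{2/3}$ and $|R_j|^2\le4d_j|Y_j|\le4dn/2^j$. Hence $|Z|=O((dn)^{2/3})$, and the cost is at most $8dn+2|Z|^{3/2}=O(dn)$.
\end{proof}

\section{Sorting and Selection}\label{sec:sort}

We again begin with error $2$. In the next algorithm, Step 3 is possible by Lemma~\ref{lem:rr}(a).

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\underline{Algorithm $\Tree(a)$}, for an integer $a\ge1$.

\smallskip
Maintain a binary tree whose internal nodes are elements (\emph{pivots}) and whose leaves are sets (\emph{buckets}). Start with one empty bucket. To insert $x$:
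\begin{enumerate}
\item Walk down from the root, going right at each pivot that $x$ defeats and left otherwise.
\item Compare $x$ with everyone in the bucket at the end of the walk, and add $x$ to it.
\item If that bucket now has $4a-1$ elements, choose one of them, $p$, with at least $a$ wins and $a$ losses inside it. Replace the bucket by the pivot $p$, with the members that lost to $p$ as its left bucket and those that defeated $p$ as its right bucket.
\end{enumerate}
}}
\end{center}

\begin{theorem}\label{thm:sort2}
One can sort with error $2$ using at most $3n^{3/2}$ comparisons.
\end{theorem}
\begin{proof}
Insert all elements and read the tree from left to right, listing each bucket by increasing number of wins inside it. Each element reaches each earlier one in two steps. This holds by Lemma~\ref{lem:rr}(c) if they share a bucket, and through their lowest common ancestor otherwise.

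The bucket immediately to the left of each pivot has at least $a$ elements. So after $j$ insertions there are at most $j/(a+1)$ pivots, and the total cost is at most
\begin{equation}\label{eq:tree}
\frac{n^2}{2(a+1)}+(4a-2)n .
\end{equation}
For $a=\floor{(\sqrt n+1)/2}$ this is at most $3n^{3/2}$.
\end{proof}

For general $k$, the pivots come from the two-sided cascade.

\begin{lemma}\label{lem:pivot}
Let $h,d,s$ be positive integers with $s\le d^{2^h-1}$. Among any $s$ elements one can find, with at most $8ds$ comparisons, an element $p$ that reaches, and is reached by, at least $s/2^{h+1}$ of them in $h$ steps.
\end{lemma}
\begin{proof}
Run the two-sided cascade, and let $Y_j$ be the last nonempty set. Then $j<h$, because $|Y_h|\le ds/(2^hd_h)<1$. Round $j$ produces no leader, so $Y_j$ plays a round-robin. Choose $p\in Y_j$ by Lemma~\ref{lem:rr}(b).

Let $c_i$ be the number of elements of $Y_i$ that $p$ reaches in $j-i+1$ steps. Then $c_j\ge(|Y_j|+2)/4$. For $i<j$, the stars of round $i$ are disjoint, and each leader reaches $d_i+1$ elements of its star in one step. This and~\eqref{eq:round} give
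\[
c_i\ge(d_i+1)\,c_{i+1},\qquad |Y_i|+2\le2(d_i+1)\,(|Y_{i+1}|+2).
\]
So the ratio $c_i/(|Y_i|+2)$ loses at most a factor of $2$ when $i$ decreases by one. Hence $c_0\ge s/2^{j+2}\ge s/2^{h+1}$. The elements that reach $p$ are counted in the same way.
\end{proof}

Now fix $k\ge2$, and put $d=\ceil{n^{1/2^{k-1}}}\ge2$ for the rest of the section. The \emph{scale} of a set $P$ with $2\le|P|\le n$ is the power $s$ of $d$ satisfying $s<|P|\le ds$. It is one of the $2^{k-1}$ numbers $1,d,\dots,d^{2^{k-1}-1}$.

\begin{lemma}\label{lem:split}
Let $P$ have scale $s$, and let $w=\ceil{s/2^k}$. With at most $9\cdot2^kdw$ comparisons one can split $P$ into $L,\{p\},U$ so that $|L|,|U|\ge w-1$ and each element of $U\cup\{p\}$ reaches each element of $L\cup\{p\}$ in $k$ steps.
\end{lemma}
\begin{proof}
Find $p$ by applying Lemma~\ref{lem:pivot}, with $h=k-1$, to any $s$ elements of $P$. Compare $p$ with the rest of $P$. Let $L$ consist of the elements that lose to $p$, and $U$ of those that defeat it. The cost is at most $8ds+|P|\le9ds\le9\cdot2^kdw$.

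If both sides have at least $w-1$ elements, we are done. Otherwise suppose, by symmetry, that $|L|<w-1$. In $k-1$ steps $p$ reaches at least $w-1$ other elements of $P$. Move such elements from $U$ to $L$ until $|L|=w-1$. We still have $|U|\ge w-1$, since $|P|-1\ge s\ge2(w-1)$. Every element of $U$ defeated $p$, and $p$ reaches every element of $L$ in $k-1$ steps.
\end{proof}

\begin{theorem}\label{thm:sortk}
With error $k$, selection takes at most $9\cdot2^kdn$ comparisons, and sorting takes at most $\frac92\cdot4^kdn$.
\end{theorem}
\begin{proof}
Keep the elements in an array divided into alternating \emph{pieces} and pivots. Pieces may be empty. Initially the whole array is one piece, and a split replaces a piece by $L,p,U$ as in Lemma~\ref{lem:split}. At all times, each element reaches in $k$ steps every earlier element that does not share a piece with it.

To select, keep splitting the piece that covers position $i$, until that position holds a pivot or a piece of size one. Return the element there, with the elements before it as $S_1$ and those after it as $S_2$. Each split removes at least $w$ elements from further consideration. So the values of $w$ sum to at most $n$, and the cost is at most $9\cdot2^kdn$.

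To sort, keep splitting a largest piece, until no piece has two elements. The splits at any one scale $s$ are then consecutive, and they share the same $w$. Throughout these splits, each pivot they create has a piece of size at least $w-1$ immediately to its left. Indeed, this is so when the pivot is created, and if that piece is split then its upper part takes its place. Hence there are at most $n/w$ splits at scale $s$, and they cost at most $9\cdot2^kdn$ in all. There are $2^{k-1}$ scales.
\end{proof}

If $k\le\log\log n$ then $n^{1/2^{k-1}}\ge4$, so $d\le\frac54n^{1/2^{k-1}}$. This completes the proof of parts 1 and 2 of Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lb}

The adversary awards each comparison to the element with fewer wins so far, breaking ties arbitrarily. An element with many wins can then defeat only other elements with many wins, and there are few of those.

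\begin{lemma}\label{lem:lb}
Let $k\ge1$. Suppose that a deterministic algorithm makes at most $m$ comparisons and always returns $r\ge1$ distinct elements, each $k$-greater than at least $q\ge2$ elements, counting itself. Then
\[
25m\ge\max\{q^{1+1/(2^k-1)},\ q\,r^{1/2^{k-1}}\}.
\]
\end{lemma}
\begin{proof}
Run the algorithm against the adversary, whose answers are permitted when all values are equal. Let $x$ be a returned element, and let $b_j$ be the number of elements that $x$ reaches in $j$ steps. Let $\dist(x,y)$ be the length of a shortest chain of victories from $x$ to $y$, or $\infty$ if there is none. The same answers are also permitted for the values $\val(y)=\min\{\dist(x,y),k+1\}$. The guarantee for these values says that $b_k\ge q$.

In particular, each returned element has a win, so $r\le m$. Take $x$ to be the returned element with the fewest wins. Then $b_0=1$ and $b_1\le1+m/r\le2m/r$. Also $b_j\le m+1\le2m$ for all $j$.

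Let $t>0$. After its first $\ceil{t}$ wins, an element defeats only elements with at least $t$ wins. There are at most $m/t$ such elements altogether. Therefore $b_{j+1}\le(1+\ceil{t})\,b_j+m/t$, and the choice $t=\sqrt{m/b_j}$ gives
\[
b_{j+1}\le2b_j+2\sqrt{mb_j}\le5\sqrt{mb_j}.
\]
With $\beta_j=b_j/(25m)$ this reads $\beta_{j+1}\le\sqrt{\beta_j}$. Iterating from $\beta_0=1/(25m)$, and separately from $\beta_1\le1/r$, we obtain
\[
\frac{q}{25m}\le\beta_k\le\min\{(25m)^{-1/2^k},\ r^{-1/2^{k-1}}\}.
\]
This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
For max-finding take $r=1$ and $q=n$. For selection apply the lemma to $S_2\cup\{x\}$, with $r=n-i+1$ and $q=i$. A sorting algorithm performs selection of order $\floor{n/2}+1$.
\end{proof}

Negating all values exchanges $i$ and $n-i+1$, which gives the corresponding bound for small $i$. Distance values also show that error below $2$ is impossible for $n\ge3$. Let three elements defeat one another cyclically and defeat everyone else. Then no output $x$ reaches all elements in one step, and $x$ has error $2$ for the values $\min\{\dist(x,y),2\}$.

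\section{Conclusions}

Both sides of the tradeoff come from one operation. With about $m$ comparisons, a sieve reduces $y$ elements to about $y^2/m$ leaders. Against the adversary, one step enlarges a ball of $b$ elements to at most about $\sqrt{mb}$, which is the inverse map. Several questions remain.
\begin{enumerate}
\item Max-finding with error $2$ still lies between $\Omega(n^{4/3})$ and $O(n^{3/2})$; see~\cite{ILM}. Which exponent is correct?
\item Can one sort with error $k$ in $O(n^{1+1/2^{k-1}}+n\log n)$ comparisons, uniformly in $k$?
\item How hard is it to find a median with error $k$ when the partition is not required? Lemma~\ref{lem:lb} with $r=1$ gives $\Omega(n^{1+1/(2^k-1)})$.
\end{enumerate}

\appendix

\section{Saving a Factor of $2^k$}\label{app:sharp}

Lemma~\ref{lem:pivot} loses a factor of $2$ per round because each member of a star serves on only one side of its leader. In $\Tree(a)$, a bucket between two consecutive pivots serves both of them. Both are its ancestors, so its members defeated the pivot on the left and lost to the pivot on the right.

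\begin{lemma}\label{lem:sharp}
Let $h,d,s,t$ be positive integers with $s\le d^{2^h-1}$ and $t\ge8$. Among any $s$ elements one can find, with at most $32dt^2s$ comparisons, an element that reaches, and is reached by, at least $(1-4/t)s/4$ of them in $h$ steps.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $a=8d$. If $s\le4at^2$, as is always the case when $h=1$, then a round-robin costs at most $16dt^2s$ and Lemma~\ref{lem:rr}(b) applies.

Otherwise repeat the following while at least $4at$ elements remain. Insert $4at$ of them into a new $\Tree(a)$. It has at least $t$ pivots, since $(t-1)+t(4a-2)<4at$. Remove its $t$ leftmost pivots and exactly $a$ elements from each of its $t+1$ leftmost buckets. The other elements remain available.

Each repetition costs at most $8a^2t^2$ and removes between $at$ and $(a+1)(t+1)$ elements. So the total cost is at most $8ats\le16dt^2s$. Fewer than $4at<s/t$ elements are left at the end. Hence the set $Y$ of removed pivots satisfies
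\[
|Y|\le\frac{s}{8d},\qquad (a+1)|Y|\ge\frac{t}{t+1}\Bigl(1-\frac1t\Bigr)s\ge\Bigl(1-\frac2t\Bigr)s .
\]
Since $1\le|Y|\le(d^2)^{2^{h-1}-1}$, we may apply induction to $Y$ with $h-1$, $d^2$, $2t$ in place of $h$, $d$, $t$. This costs at most $32d^2(2t)^2|Y|\le16dt^2s$. It gives an element $p$ that reaches at least $(1-2/t)|Y|/4$ elements of $Y$ in $h-1$ steps.

In one more step, each of these reaches itself and the $a$ elements removed from the bucket on its left. These sets are disjoint. So $p$ reaches at least $(1-2/t)^2s/4\ge(1-4/t)s/4$ elements in $h$ steps. The buckets on the right give the other direction.
\end{proof}

\begin{corollary}
For every $k\ge2$, selection with error $k$ takes $O(n^{1+1/2^{k-1}})$ comparisons, and sorting takes $O(2^kn^{1+1/2^{k-1}})$. The implied constants are absolute.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:sharp} with $t=8$ in place of Lemma~\ref{lem:pivot}. Then Lemma~\ref{lem:split} holds with $w=\ceil{s/8}$ and cost $O(dw)$. The proof of Theorem~\ref{thm:sortk} gives $O(dn)$ for selection, and $O(dn)$ per scale for sorting.
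\end{proof}

For the median, this matches the lower bound of Theorem~\ref{thm:main} for every $k$. For $k=\floor{\log\log n}$, sorting takes $O(n\log n)$ comparisons, improving the $O(n\log^2n)$ of~\cite{AFHN}. This is optimal, because widely separated values must be sorted exactly.

\section{Selection Without the Partition}\label{app:select}

The next theorem shows that the lower bound $\Omega(n^{5/4})$ for the median with error $3$ fails if only the element has to be returned.

\begin{theorem}
For every $i$, an element of $3$-order $i$ can be found deterministically with $O(n^{6/5})$ comparisons.
\end{theorem}
\begin{proof}
Let $d=\ceil{n^{1/5}}$. We insert certain elements, each at most once, into a single $\Tree(d^2)$. Let $\preceq$ be their final order, as in Theorem~\ref{thm:sort2}. Once an element is a pivot, its position relative to every element already inserted is settled.

For a set $X$ and $1\le i\le|X|$, call an inserted element $x$ \emph{good for $(X,i)$} if both of the following hold:
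\begin{itemize}
\item at least $i$ elements of $X$ are reached in one step from some element $\preceq x$;
\item at least $|X|-i+1$ elements of $X$ reach in one step some element $\succeq x$.
\end{itemize}
Suppose $x$ is good for the whole input. Then at least $i$ elements have value at most $\val(x)+3$, and at least $n-i+1$ have value at least $\val(x)-3$. Taking $S_1$ to be the $i-1$ smallest other elements shows that $x$ is of $3$-order $i$.

We find a good element recursively. If $|X|\le64d^3$, insert all of $X$ and return its $i$th element under $\preceq$. Otherwise run $\Sieve(X,d,d)$ and insert the leaders. Their number $\ell$ satisfies
\[
\ell\ge\frac{|X|-4d}{3d}\ge\frac{|X|}{4d}\ge16d^2 .
\]
Let $c$ be the leftmost pivot of the tree with at least $\ell/4$ of these leaders at or before it. Every bucket has fewer than $4d^2\le\ell/4$ elements. So $c$ exists, and it also has at least $\ell/4$ leaders at or after it.

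Compare $c$ with every other element of $X$. In one step, $c$ either reaches at least $i$ elements of $X$ or is reached by at least $|X|-i+1$. By symmetry assume the latter. Let $L\subseteq X$ consist of the elements reached in one step from leaders $\preceq c$. Then $|L|\ge d\ell/4\ge|X|/16$. If $|L|\ge i$, then $c$ is good.

Otherwise find $x'$ good for $(X\setminus L,\,i-|L|)$, and return the later of $c$ and $x'$. For the first condition, $L$ supplies $|L|$ elements and $x'$ supplies $i-|L|$ others. The second condition holds for both $c$ and $x'$, since $|X\setminus L|-(i-|L|)=|X|-i$.

The sets $X$ shrink geometrically. So the sieves and the comparisons with $c$ cost $O(dn)$, and $O(n/d+d^3)=O(d^4)$ elements are inserted. By~\eqref{eq:tree}, the insertions cost $O(d^6)$. The total is $O(n^{6/5})$.
\end{proof}

\end{document}
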